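\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\ASA{\mathcal{A}^{\operatorname{SA}}}
\newcommand\bbA{\mathbb A}
\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\bbE{\mathbb E}
\newcommand\bbG{\mathbb G}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\pa{\partial}
\newcommand\ha{\tfrac12}
\newcommand\ps{\operatorname{ps}}
\newcommand\sus{\operatorname{sus}}
\newcommand\BC{\operatorname{BC}}
\newcommand\AS{\operatorname{AS}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\TR{\operatorname{TR}}
\newcommand\tr{\operatorname{tr}}
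\newcommand\str{\operatorname{str}}
\newcommand\fTr{\widetilde{\operatorname{Tr}}}
\newcommand\res{\operatorname{res}}
\newcommand\fp{\operatorname{fp}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Id{\operatorname{Id}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title[Eta forms and superconnections]
{Eta forms, superconnections and the odd families index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family $A$ of self-adjoint elliptic pseudodifferential operators of order one, Melrose and Rochon defined an eta form by a regularized trace and proved that its differential represents the Chern character of the index. We refine their theorem to an identity of differential forms. On the bundle of invertible self-adjoint smoothing perturbations of $A,$ their eta form is the sum of the heat kernel eta form of any superconnection, an exact form, and the pull-back of an explicit Wodzicki residue on the base. No hypothesis is made on the index. For Dirac operators this proves the conjecture of Melrose and Rochon on the Bismut-Cheeger eta form, which was known when the index vanishes, and shows that the correction is local. Examples in every odd fibre dimension and every positive even degree show that the correction cannot be removed. We also prove a converse for all fully elliptic product-type families: among natural constructions, the index formula determines the eta form up to basic and exact forms.
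\end{abstract}

\maketitle

\section*{Introduction}

The eta invariant of Atiyah, Patodi and Singer \cite{APS} has been extended to families in two ways. The form of Bismut and Cheeger \cite{BC}, \cite{MP} comes from the heat kernel of a superconnection, and its differential is the local index form. The form of Melrose and Rochon \cite{MR} comes from the resolvent on the imaginary axis, and its differential was identified in cohomology. The aim of this paper is to compute the difference between the two.

Let $\phi:M\longrightarrow Y$ be a fibration of compact manifolds with closed fibre $Z$ of dimension $n,$ and let
\begin{equation}
A\in\Psi^1(M/Y;E)
\label{family}\end{equation}
be a self-adjoint elliptic family. Connections on $\phi$ and $E$ give a connection $\nabla,$ with curvature $\omega,$ on the bundle of fibrewise sections of $E.$ Let $p_{\cA}:\cA(\phi)\longrightarrow Y$ be the bundle of those perturbations of $A+i\tau,$ by smoothing operators which are Schwartz in $\tau\in\bbR,$ that are invertible for all $\tau.$ The main result of \cite{MR}, Theorem~1 there, is that the eta form $\eta_{\cA}$ on $\cA(\phi)$ satisfies
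\begin{equation}
d\eta_{\cA}=p_{\cA}^*\gamma_A,\qquad
[\gamma_A]=\Ch(\ind(A))\in H^{\text{odd}}(Y).
\label{MRthm}\end{equation}

Heat kernel eta forms live on the space $\varpi:\ASA\longrightarrow Y$ of invertible operators $D=A_y+Q,$ with $Q$ smoothing and self-adjoint. A real Schwartz function $\rho$ with $\rho(0)=1$ gives a map
\[
\iota:\ASA\longrightarrow\cA(\phi),\qquad
\iota(A_y+Q)=A_y+i\tau+\rho(\tau)Q.
\]
Let $\sigma$ be an odd variable with $\sigma^2=1.$ We consider any superconnection
\begin{equation}
\bbA=D\sigma+\nabla+C,\qquad C=\sum_{p\ge1}C_p\sigma^{p+1},
\label{super}\end{equation}
where $C_p$ is a $p$-form on $Y$ with values in the classical pseudodifferential operators of integer order. It has a heat kernel eta form $\eta_{\bbA}$ on $\ASA,$ recalled in \S\ref{Heat}. The differential of $\eta_{\bbA}$ is the pull-back of the following form on $Y:$
\begin{equation}
\ch_{\res}(\bbA)=\sum_{j\ge0}g_{j+1}
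\res_\sigma\big(|\bbA|^{2j+1}\big)_{[2j+1]},\qquad
g_j=\frac{\Gamma(\ha-j)}{2\sqrt\pi}.
\label{chres}\end{equation}
Here $\res_\sigma$ is the Wodzicki residue of the coefficient of $\sigma,$ and $[p]$ denotes the part of degree $p.$ In \cite{MR} the forms $\eta_{\cA},$ $\gamma_A,$ $\Ch$ and the rescaled Bismut-Cheeger form carry a factor $(2\pi i)^{-j}$ in degrees $2j$ and $2j+1.$ We omit this factor from all of them, which has no effect on the statements.

\begin{theorem}\label{main}
For every family \eqref{family} and every superconnection \eqref{super} there are an odd form $\alpha$ on $\ASA$ and an even form $\beta$ on $Y$ such that
\begin{align}
\iota^*\eta_{\cA}&=\eta_{\bbA}+\varpi^*\beta+d\alpha,\label{comparison}\\
\gamma_A&=\ch_{\res}(\bbA)+d\beta.\label{formindex}
\end{align}
The form $\beta$ is the Wodzicki residue given by \eqref{beta}. In particular it is unchanged by smoothing perturbations of $A.$
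\end{theorem}

For a family $\eth$ of Dirac operators on odd-dimensional fibres, write $\eta_{\BC}$ for the Bismut-Cheeger form on $\ASA$ and
\[
\AS(\eth)=(2\pi i)^{-\frac{n+1}2}\int_{M/Y}\hat A(R_g)\Ch'(\bbE)
\]
for the local index form, in the notation of \cite[\S14]{MR}.

\begin{corollary}\label{dirac}
For every such family, whatever its index in $K^1(Y),$
\begin{equation}
\iota^*\eta_{\cA}-\eta_{\BC}=\varpi^*\beta+d\alpha,\qquad
d(\eta_{\cA}-p_{\cA}^*\beta)=p_{\cA}^*\AS(\eth),
\label{conj}\end{equation}
where $\beta$ is given by \eqref{beta} for the Bismut superconnection.
\end{corollary}

The existence of some $\alpha$ and $\beta$ satisfying the first identity is Conjecture~1 of \cite{MR}. It is proved in \cite[Theorem~4]{MR} when $\ind(\eth)=0.$ There $\beta$ is defined as the difference of the two eta forms along a global section, so its locality is not addressed, and $\alpha$ comes from the de Rham theorem. We know of no later work on the remaining case. In degree zero the comparison is due to Melrose \cite{Me} for Dirac operators and to Melrose and Rochon \cite{MRper} in general; see also Lesch and Pflaum \cite{LP}. The forms \eqref{chres} were introduced by Mickelsson and Paycha \cite{MiPa}, following work of Scott \cite{Sc}, and \eqref{formindex} gives their exact relation to $\gamma_A.$

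In degree zero $\beta$ vanishes, so one may ask whether it can be dropped from \eqref{conj} altogether. Theorem~\ref{sharp} shows that it cannot, in any odd fibre dimension or any positive even degree. The formula \eqref{MRthm} is proved in \cite{MR} for all fully elliptic product-type families, and not only for $A+i\tau.$ In that generality Theorem~\ref{unique} shows that any natural solution of \eqref{MRthm} differs from $\eta_{\cA}$ by a basic form and an exact form.

The proof of Theorem~\ref{main} rests on an algebraic identity, valid modulo commutators before any trace is taken:
\begin{equation}
\lambda_+-\lambda_-\equiv\kappa+\nabla\xi.
\label{key}\end{equation}
Here $\lambda_\pm$ are the Chern-Simons forms of $D\pm i\tau,$ the form $\kappa$ is a Laplace transform of the heat forms, and $\xi$ is a universal polynomial in $D,$ $\nabla D,$ $\omega,$ $\tau,$ $d\tau$ and $(D^2+\tau^2)^{-1}.$ The regularized integral of $\nabla\xi$ over $\tau$ is an exact form plus a contribution from $\tau=\pm\infty.$ Since $\xi$ is homogeneous and odd in $\tau,$ this contribution does not depend on $Q.$ No global section is used, which is why the index plays no role.

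In \S\ref{Traces} regularized traces are expressed by Mellin transforms. The two eta forms are described in \S\ref{Susp} and \S\ref{Heat}. A polynomial Chern form is constructed in \S\ref{Poly} and is used in \S\ref{Trans} to obtain \eqref{key}. Theorem~\ref{main} is proved in \S\ref{Proof}. Dirac families are treated in \S\ref{Dirac}, where the correction in degree two is also written out, and the examples are given in \S\ref{Example}. The uniqueness theorem is in \S\ref{Unique}.

\section{Regularized traces and residues}\label{Traces}

We use the product-suspended operators $\Psi^{k,l}_{\ps}=\Psi^{k,l}_{\ps}(Z;E)$ of \cite{MRper}, with $k,l\in\bbZ.$ The space $\Psi^{-\infty,l}_{\ps}$ consists of the classical symbols of order $l$ in $\tau$ with values in the smoothing operators. Modulo this space, an element of $\Psi^{k,l}_{\ps}$ is given in coordinate patches by symbols
\begin{equation}
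p(x,\zeta,\tau/\langle\zeta\rangle),
\label{symbol}\end{equation}
where $p(x,\zeta,v)$ is jointly classical, of order $k$ in $\zeta$ and of order $l$ in $v.$ Orders add under composition, $\Psi^k\subset\Psi^{k,0}_{\ps},$ $\tau\in\Psi^{1,1}_{\ps},$ and $\pa_\tau$ lowers both orders by one. An operator is fully elliptic if its symbol and its leading terms at $\tau=\pm\infty$ are invertible. If it is also invertible for each $\tau,$ its inverse lies in $\Psi^{-k,-l}_{\ps}.$ Thus, for $D\in\Psi^1$ self-adjoint, elliptic and invertible,
\[
(D\pm i\tau)^{-1}\in\Psi^{-1,-1}_{\ps},\qquad
G=(D^2+\tau^2)^{-1}\in\Psi^{-2,-2}_{\ps}.
\]
All of this holds smoothly in parameters.

For $w\in\Psi^{k,l}_{\ps}$ and $N>k+n,$ let $f_w$ be a function with $f_w^{(N)}=\Tr\pa_\tau^Nw.$ It is determined up to a polynomial, and has expansions in powers of $|\tau|$ and $\log|\tau|$ at $\pm\infty.$ The regularized trace $\Tr_{\sus}w$ is the constant term of $\int_{-T}^Tf_w$ as $T\to\infty.$ It vanishes on commutators \cite{Me}, \cite[\S6]{MR}. The formal trace $\fTr\,w=\Tr_{\sus}\pa_\tau w$ is the constant term of $f_w(T)-f_w(-T),$ so
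\begin{equation}
\fTr\,w=0\quad\text{if $w$ is even in $\tau$ or if }
w\in\Psi^{-\infty,-1}_{\ps}.
\label{vanish}\end{equation}

We also need the theorem of Kontsevich and Vishik \cite{KV}. If $P(s)$ is a holomorphic family of classical operators of order $k+s,$ its canonical trace $\TR P(s)$ is meromorphic and equals $\Tr P(s)$ when $\Re s<-k-n.$ The poles are simple and lie at integers $s,$ with residue $-\res P(s).$

Suppose $f$ is smooth on $[0,\infty)$ and has an expansion at infinity. Let $\cM f(s)$ be the sum of the meromorphic continuations of the integrals of $\tau^{s-1}f$ over $[0,1]$ and over $[1,\infty).$ Then $\cM$ annihilates polynomials and
\begin{equation}
\begin{gathered}
\cM(\tau f)(s)=\cM f(s+1),\qquad \cM(f')(s)=(1-s)\cM f(s-1),\\
\cM\big(f(\cdot/c)\big)(s)=c^s\cM f(s),\quad c>0.
\end{gathered}
\label{rules}\end{equation}
The constant term of $\int_0^Tf$ is $\fp_{s=1}\cM f(s),$ where $\fp$ denotes the constant term of the Laurent series.

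\begin{lemma}\label{mellin}
If $w\in\Psi^{k,l}_{\ps},$ then $\cM w(s)$ is a meromorphic family of classical operators of order $k+s,$ holomorphic for $0<\Re s<-l$ and smoothing if $k=-\infty.$ Moreover
\begin{align}
\Tr_{\sus}w&=2\fp_{s=1}\TR\cM w(s)&&\text{if $w$ is even,}\label{even}\\
\fTr\,w&=2\res\int_0^\infty w(\tau)\frac{d\tau}\tau
&&\text{if $w$ is odd and }l\le-1.\label{odd}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{rules}, the transform of \eqref{symbol} is $\langle\zeta\rangle^s$ times the Mellin transform of $p$ in $v.$ The expansions of $p$ at $v=0$ and $v=\infty$ hold in the space of classical symbols of order $k,$ and the first assertion follows. If $w$ is odd, the local symbols can be taken odd, and the strip of holomorphy extends to $-1<\Re s<-l.$

For large $N$ the trace norm of $\pa_\tau^Nw$ is $O(\tau^{-2}).$ Hence $\TR\cM(\pa_\tau^Nw)=\cM(f_w^{(N)})$ for $0<\Re s<1,$ and so for all $s.$ Applying the second rule in \eqref{rules} $N$ times to each side gives $\TR\cM w=\cM f_w.$ If $w$ is even, then $f_w$ can be taken even, and \eqref{even} follows. If $w$ is odd, then \eqref{even} for $\pa_\tau w$ gives
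\[
\fTr\,w=-2\fp_{s=0}\big(s\TR\cM w(s)\big).
\]
When $l\le-1$ the family $\cM w$ is holomorphic at $0,$ so this equals $2\res\cM w(0).$
\end{proof}

\section{The suspended eta form}\label{Susp}

To give a form on one of the Fr\'echet manifolds above, it is enough to give its pull-backs under all smooth maps from finite-dimensional manifolds $X,$ compatibly with maps between these. Indeed, evaluation on affine maps in a chart produces a form which is smooth along smooth curves, and hence smooth \cite{KM}. We therefore work over an arbitrary $X\longrightarrow Y,$ with the pulled-back fibration and connections. A map to $\ASA$ is then a family $Q$ such that $D=A+Q$ is invertible. We write $\eta\sim\eta'$ if $\eta-\eta'=d\alpha$ with $\alpha$ compatible with pull-back in $X.$ Since $\varpi$ has local sections through every point of $Y,$ a form which is independent of the choice of $Q$ is the pull-back of a unique form on $Y.$

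If $r$ ranges over an interval $[r_0,r_1],$ then $\int_r\eta$ denotes the integral of the coefficient of $dr,$ with $dr$ placed on the left. Thus
\begin{equation}
d\int_r\eta+\int_rd\eta=\eta|_{r=r_1}-\eta|_{r=r_0}.
\label{stokes}\end{equation}
Forms on $X\times\bbR_\tau$ are decomposed as $\lambda=\lambda^t+d\tau\wedge\lambda^n,$ and on this product $\nabla$ includes $d\tau\,\pa_\tau.$

For an operator-valued $1$-form $\theta$ set
\begin{equation}
\omega_\theta=\omega+\nabla\theta+\theta^2,\qquad
\lambda(\theta)=\frac1{2\pi i}\int_0^1\theta\,e^{-\omega_{s\theta}}\,ds.
\label{CS}\end{equation}
If $a$ is an invertible, fully elliptic family and $\theta=a^{-1}\nabla a,$ then
\begin{equation}
\omega_{s\theta}=(1-s)\omega+s\,a^{-1}\omega a-s(1-s)\theta^2.
\label{curv}\end{equation}
The forms of \cite[\S6]{MR} are
\begin{equation}
\eta(a)=\Tr_{\sus}\lambda(\theta)^n,\qquad
\gamma(a)=\fTr\,\lambda(\theta)^t,\qquad\text{with}\quad d\eta(a)=\gamma(a).
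\label{eta}\end{equation}
When $a$ is a map to $\cA(\phi),$ they are the pull-backs of $\eta_{\cA}$ and $\gamma_A.$

\begin{lemma}\label{iota}
On $\ASA$ one has $\iota^*\eta_{\cA}\sim\eta(D+i\tau).$
\end{lemma}

\begin{proof}
Over $[0,1]_r\times X$ consider the fully elliptic family
\[
a=A+i\tau+\big((1-r)\rho(\tau)+r\big)Q.
\]
It is invertible for $\tau\ne0$ by self-adjointness, and it equals $D$ at $\tau=0.$ By \eqref{curv}, each term in the coefficient of $dr$ in $\lambda(\theta)^t$ contains the factor $a^{-1}(1-\rho)Q\in\Psi^{-\infty,-1}_{\ps}.$ The other factors are components of $\theta^t,$ $\omega$ and $a^{-1}\omega a,$ which lie in $\Psi^{1,0}_{\ps}.$ So $\int_r\gamma(a)=0$ by \eqref{vanish}, and \eqref{stokes} applied to $\eta(a)$ gives the result.
\end{proof}

\section{Eta forms of superconnections}\label{Heat}

In this section $C$ may depend on the point of $X.$ The variable $\sigma$ commutes with operators and anticommutes with odd forms. Set $\tr_\sigma(P_0+P_1\sigma)=P_1,$ and let $\Tr_\sigma,$ $\TR_\sigma$ and $\res_\sigma$ be the compositions of $\tr_\sigma$ with the three traces.

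The curvature of \eqref{super} is $\bbA^2=D^2+W,$ where $W$ has positive form degree. Hence
\[
\bbG=(\bbA^2+\tau^2)^{-1}=\sum_{m\ge0}(-GW)^mG
\]
is a finite sum, with coefficients in $\Psi^{k,-2}_{\ps}$ for some $k.$ Similarly $e^{-t\bbA^2}$ is a finite Duhamel series \cite[Chapter~9]{BGV}. On smooth sections it depends smoothly on $t\ge0.$ For $t>0$ it is smoothing, with seminorms that grow at most polynomially as $t\to0$ and decay exponentially as $t\to\infty.$ Define, as in \cite{Sc} and \cite{MiPa}, complex powers of the curvature by
\[
|\bbA|^{-2z}=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-t\bbA^2}dt,\qquad\Re z>0.
\]

\begin{lemma}\label{powers}
The operators $|\bbA|^z$ extend to an entire family of classical operators, of order $z$ plus an integer. Modulo smoothing operators they are independent of $Q.$ For each integer $N\ge1,$
\begin{equation}
\cM(\bbG^N)(s)=\frac{\Gamma(\frac s2)\Gamma(N-\frac s2)}{2\Gamma(N)}\,|\bbA|^{s-2N}.
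\label{MG}\end{equation}
\end{lemma}

\begin{proof}
On smooth sections, $\Gamma(N)\bbG^N=\int_0^\infty t^{N-1}e^{-t\tau^2}e^{-t\bbA^2}dt.$ Integrating against $\tau^{s-1}$ gives \eqref{MG} for $0<\Re s<2N.$ By Lemma~\ref{mellin}, $|\bbA|^z$ is then a holomorphic classical family for $\Re z<0.$ It extends to all $z$ through $|\bbA|^{z+2}=\bbA^2|\bbA|^z,$ which follows from integration by parts in $t.$ Then \eqref{MG} holds everywhere by continuation. By the resolvent identity, a change of $Q$ changes $\bbG$ by an element of $\Psi^{-\infty,-4}_{\ps},$ and the Mellin transform of this is smoothing.
\end{proof}

Consequently, for any form $P$ with pseudodifferential coefficients and $\Re z$ large,
\begin{equation}
\int_0^\infty t^{z+\ell-1}\Tr_\sigma(Pe^{-t\bbA^2})\,dt
=\Gamma(z+\ell)\TR_\sigma\big(P|\bbA|^{-2z-2\ell}\big).
\label{heatmellin}\end{equation}
If $\ell\in\ha+\bbZ,$ the right side has at most a simple pole at $z=0,$ with residue $\ha\Gamma(\ell)\res_\sigma(P|\bbA|^{-2\ell}).$

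Let $\chi$ be a real smooth function on $X\times(0,\infty)_t$ which is independent of $t$ for $t<1$ and equal to $1$ for $t>2.$ Set
\begin{gather*}
\bbA_t=t^{\frac12}(A+\chi Q)\sigma+\nabla+\sum_pt^{\frac{1-p}2}C_p\sigma^{p+1},\qquad
\dot\bbA=\ha D\sigma+\sum_p\tfrac{1-p}2\,C_p\sigma^{p+1},\\
\ch_t=\frac1{\sqrt\pi}\Tr_\sigma e^{-\bbA_t^2},\qquad
h_t=\frac1{\sqrt\pi}\Tr_\sigma\big((\pa_t\bbA_t)e^{-\bbA_t^2}\big).
\end{gather*}
The usual transgression formula is $\pa_t\ch_t=-dh_t.$

\begin{definition}
The eta form of $\bbA$ is $\eta_{\bbA}=\fp_{z=0}H(z),$ where $H(z)=\int_0^\infty t^zh_t\,dt.$ We write $\eta^\circ_{\bbA}$ for this form when $\chi\equiv1.$
\end{definition}

In Theorem~\ref{main}, $\chi$ is any such function of $t$ alone. For Dirac operators this regularization is that of Dai and Zhang, and the next proposition adapts their variation formulas \cite[\S2]{DZ}. From now on
\[
\bbD=D\sigma+\nabla.
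\]

\begin{proposition}\label{heat}
The function $H$ is meromorphic, with at most a simple pole at $0.$ Its residue there is the closed form
\begin{equation}
\epsilon_{\bbA}=\sum_jg_j\res_\sigma\big(\dot\bbA|\bbA|^{2j-1}\big)_{[2j]}.
\label{eps}\end{equation}
Moreover $d\eta_{\bbA}=\ch_{\res}(\bbA)$ and
\begin{equation}
\eta^\circ_{\bbD}\sim\eta_{\bbA}+
\sum_jg_j\int_0^1\res_\sigma\big(C|\bbD+rC|^{2j-1}\big)_{[2j]}\,dr.
\label{vary}\end{equation}
\end{proposition}

\begin{proof}
If $\chi\equiv1,$ rescaling the form degree gives
\begin{equation}
\begin{aligned}
\sqrt\pi\,(\ch_t)_{[2j+1]}&=t^{-j-\frac12}\Tr_\sigma(e^{-t\bbA^2})_{[2j+1]},\\
\sqrt\pi\,(h_t)_{[2j]}&=t^{-j-\frac12}\Tr_\sigma(\dot\bbA e^{-t\bbA^2})_{[2j]}.
\end{aligned}
\label{scaling}\end{equation}
By \eqref{heatmellin}, $H(z)$ and $\int_0^\infty t^{z-1}\ch_t\,dt$ are then meromorphic, with at most simple poles at $0.$ Their residues are $\epsilon_{\bbA}$ and $\ch_{\res}(\bbA).$

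For general $\chi$ and $t<1,$ \eqref{scaling} holds with $\bbA$ replaced by $\bbA'=\bbA+(\chi-1)Q\sigma.$ Since $\bbA'^2-\bbA^2$ is smoothing,
\[
e^{-t\bbA'^2}-e^{-t\bbA^2}
=-t\int_0^1e^{-vt\bbA'^2}(\bbA'^2-\bbA^2)e^{-(1-v)t\bbA^2}dv
\]
is smooth in $t\ge0$ with values in the smoothing operators. So each line of \eqref{scaling} changes by $t^{-j-\frac12}$ times a function smooth down to $t=0.$ This contributes poles only at points of $\ha+\bbZ,$ and the statements about $z=0$ remain true. Now
\[
dH(z)=z\int_0^\infty t^{z-1}\ch_t\,dt
\]
gives $d\epsilon_{\bbA}=0$ and $d\eta_{\bbA}=\ch_{\res}(\bbA).$

Apply this over $[0,1]_r\times X,$ with $rC$ in place of $C$ and $1-r+r\chi$ in place of $\chi.$ The eta form restricts to $\eta^\circ_{\bbD}$ at $r=0$ and to $\eta_{\bbA}$ at $r=1.$ Its differential does not depend on the cut-off, so it can be computed from \eqref{scaling}. The coefficient of $dr$ in the first trace there is $-t\Tr_\sigma(Ce^{-t(\bbD+rC)^2}).$ Thus \eqref{vary} follows from \eqref{stokes} and \eqref{heatmellin} with $\ell=\ha-j.$
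\end{proof}

The heat kernel eta form can itself be written as a regularized trace. Let $\psi=\Gamma'/\Gamma.$

\begin{proposition}\label{astrace}
For $j\ge0,$ $N\ge1$ and $m=j+N-\ha,$
\[
\frac{\Gamma(N)}{\sqrt\pi\,\Gamma(m)}
\Tr_{\sus}\tr_\sigma\big(\tau^{2m-1}\dot\bbA\,\bbG^N\big)_{[2j]}
=\big(\eta^\circ_{\bbA}-\psi(m)\epsilon_{\bbA}\big)_{[2j]}.
\]
\end{proposition}

\begin{proof}
The argument of the trace is even in $\tau.$ By \eqref{MG},
\[
\cM(\tau^{2m-1}\bbG^N)(1-2z)
=\frac{\Gamma(m-z)\Gamma(\ha-j+z)}{2\Gamma(N)}|\bbA|^{2j-1-2z}.
\]
By \eqref{even}, \eqref{heatmellin} and \eqref{scaling}, the left side is therefore the finite part at $z=0$ of $\Gamma(m-z)\Gamma(m)^{-1}H(z)_{[2j]},$ with $\chi\equiv1.$
\end{proof}

\section{A polynomial Chern form}\label{Poly}

This section is purely algebraic. Let $\cB$ be a unital graded algebra, concentrated in finitely many non-negative degrees. Suppose it has a derivation $\nabla$ of degree one and an element $\omega$ of degree two such that $\nabla^2=[\omega,\cdot]$ and $\nabla\omega=0.$ Equality modulo graded commutators is denoted by $\equiv.$ Polynomial forms in real parameters may be adjoined to $\cB.$ Integration over a parameter preserves $\equiv$ and satisfies \eqref{stokes} with $\nabla$ in place of $d.$

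Take the graded tensor product of $\cB$ with the $2\times2$ matrices, where the matrix units $E_{12}$ and $E_{21}$ are odd. The map $\str\sum P_{ij}E_{ij}=P_{11}-P_{22}$ sends supercommutators to sums of graded commutators. Given $a,q$ of degree zero and $\theta$ of degree one, put $a'=\nabla a+\theta a,$ $q'=\nabla q-q\theta$ and
\begin{equation}
\begin{gathered}
U=(1-qa)\omega\,E_{11}+(q'+qa'q)E_{12}+a'E_{21}+\omega_\theta(1-aq)E_{22},\\
c(a,q,\theta)=\frac1{2\pi i}\sum_{k\ge1}\frac1{(k-1)!}\str\log(1+U)_{[2k]}.
\end{gathered}
\label{c}\end{equation}
The logarithm is a finite sum, since $U$ has positive degree.

The idea of replacing the exponential of the curvature by a rational expression which extends to infinity is Quillen's \cite{Qu}, who relates such expressions to the Cayley transform. Approximate inverses, such as $q$ here, are used in a similar way by Harvey and Lawson \cite{HL}. What matters below is that \eqref{c} is a polynomial in an arbitrary $q.$

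\begin{lemma}\label{closed}
For all $a,$ $q$ and $\theta$ one has $\nabla c(a,q,\theta)\equiv0.$
\end{lemma}

\begin{proof}
Suppose first that $1-aq,$ and hence $1-qa,$ is invertible. Set
\[
b=q(1-aq)^{-1},\qquad V=bE_{12}+aE_{21},\qquad\bbS=\nabla+\theta E_{22}+V.
\]
Then $1+\bbS^2=P+K,$ where $P=1+V^2$ has inverse $\diag(1-qa,1-aq)$ and
\[
K=\omega E_{11}+b'E_{12}+a'E_{21}+\omega_\theta E_{22},\qquad b'=\nabla b-b\theta.
\]
Differentiating $b(1-aq)=q$ gives $(1-qa)b'(1-aq)=q'+qa'q.$ Therefore $U=\diag(1-qa,1)K\diag(1,1-aq),$ and $\str\log(1+U)\equiv\str\log(1+P^{-1}K).$ Modulo commutators, the derivative of the latter is
\[
\str\big((P+K)^{-1}[\bbS,P+K]\big)-\str\big(P^{-1}[\bbS,P]\big).
\]
The first term vanishes by the Bianchi identity. In the second, $V$ commutes with $P,$ so $P^{-1}[\bbS,P]=[P^{-1}[\bbS,V],V]$ is a supercommutator. Thus each homogeneous component of $\str\log(1+U)$ is closed modulo commutators.

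In general, apply this to $zq$ in $\cB[z]/(z^m),$ where $1-zaq$ is invertible. The form $c(a,zq,\theta)$ is a polynomial in $z.$ For $m$ larger than its degree we find that each coefficient is closed modulo commutators, and we may set $z=1.$
\end{proof}

\begin{lemma}\label{simons}
Let $\lambda'(\theta)=\int_sc(1,s,\theta)$ and $\nu(\theta)=\int_r\lambda'(r\theta),$ where $r,s\in[0,1]$ are adjoined parameters. Then
\begin{equation}
\lambda'(\theta)\equiv\lambda(\theta)+\nabla\nu(\theta).
\label{nu}\end{equation}
If $a$ is invertible, then $\int_sc(a,sa^{-1},0)\equiv\lambda'(a^{-1}\nabla a).$
\end{lemma}

\begin{proof}
For the triple $(1,s,\theta),$
\begin{equation}
U=(1-s)\omega E_{11}+\big(ds-s(1-s)\theta\big)E_{12}+\theta E_{21}
+(1-s)\omega_\theta E_{22}.
\label{Us}\end{equation}
Its restrictions to $s=0$ and $s=1$ are triangular, and there $c$ equals $\frac1{2\pi i}(e^{-\omega_\theta}-e^{-\omega})$ and $0$ respectively. By Lemma~\ref{closed} and \eqref{stokes},
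\[
\nabla\lambda'(\theta)\equiv\frac1{2\pi i}(e^{-\omega}-e^{-\omega_\theta}).
\]
Replace $\theta$ by $r\theta.$ The curvature acquires the term $dr\wedge\theta,$ so $\int_r\nabla\lambda'(r\theta)\equiv\lambda(\theta).$ Also $\lambda'(0)=0,$ since for $\theta=0$ the matrix \eqref{Us} is triangular with equal diagonal entries. Now \eqref{stokes} gives \eqref{nu}. Finally, conjugation by $\diag(1,a)$ takes the matrix $U$ of $(a,sa^{-1},0)$ to \eqref{Us} with $\theta=a^{-1}\nabla a.$
\end{proof}

\section{The transgression identity}\label{Trans}

Now let $\cB$ be the algebra of forms on $X\times\bbR_\tau$ with product-suspended coefficients. Put
\[
\theta_\pm=(D\pm i\tau)^{-1}\nabla(D\pm i\tau),\qquad
\lambda_\pm=\lambda(\theta_\pm),\qquad \bbG=(\bbD^2+\tau^2)^{-1}.
\]
We join $D-i\tau$ to $D+i\tau$ by a segment, and their inverses by another. With parameters $u\in[-1,1]$ and $s\in[0,1],$ define
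\begin{equation}
\xi=\int_u\int_sc\big(D+iu\tau,\;s(D-iu\tau)G,\;0\big)-\nu(\theta_+)+\nu(\theta_-).
\label{xi}\end{equation}

\begin{proposition}\label{identity}
One has $\lambda_+-\lambda_-\equiv\kappa+\nabla\xi,$ where
\begin{equation}
\kappa=\sum_{j\ge0}\frac{\tau^{2j+2}}{\sqrt\pi\,\Gamma(j+\frac32)}
\Big(\tau\tr_\sigma\bbG+d\tau\wedge\tr_\sigma(D\sigma\bbG^2)\Big)_{[2j+1]}.
\label{kappa}\end{equation}
\end{proposition}

\begin{proof}
Write $c$ for the integrand in \eqref{xi} and $\Lambda=\int_sc.$ Since $c|_{s=0}=0,$ Lemma~\ref{closed} gives $\nabla\Lambda\equiv c|_{s=1}.$ At $u=\pm1$ the operator $(D-iu\tau)G$ is the inverse of $D\pm i\tau,$ so $\Lambda|_{u=\pm1}\equiv\lambda_\pm+\nabla\nu(\theta_\pm)$ by Lemma~\ref{simons}. Applying \eqref{stokes} in $u$ gives
\[
\lambda_+-\lambda_-\equiv\int_uc|_{s=1}+\nabla\xi.
\]
It remains to compute the integral.

Set $x=u\tau,$ $\mu=\tau^2-x^2,$ $a=D+ix,$ $\bar a=D-ix$ and $q=\bar aG.$ Then $G^{-1}=a\bar a+\mu$ and $1-aq=1-qa=\mu G.$ Differentiating $qG^{-1}=\bar a$ gives
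\[
\nabla q+q(\nabla a)q=G(\mu\nabla\bar a-\bar a\,d\mu)G.
\]
Hence at $s=1$ we have $U=\diag(G,1)K\diag(1,G),$ where
\[
K=\mu\omega+(\mu\nabla\bar a-\bar a\,d\mu)E_{12}+(\nabla a)E_{21},
\]
and $\str\log(1+U)\equiv\str\log(1+GK).$ In any term of the supertrace, $E_{12}$ and $E_{21}$ occur equally often. In degree $2k$ the factors $\omega$ and $E_{12}$ therefore number $k$ in all, and at most one of them carries $d\mu.$ With $K_0=\omega+(\nabla\bar a)E_{12}+(\nabla a)E_{21},$ it follows that in degree $2k$
\begin{equation}
\str\log(1+U)\equiv\mu^k\str\log(1+GK_0)
-\mu^{k-1}d\mu\wedge\str\big(\bar aE_{12}(G^{-1}+K_0)^{-1}\big).
\label{split}\end{equation}

Represent $\sigma$ by $E_{12}+E_{21}$ and let $\sigma'=i(E_{21}-E_{12}).$ Then $\sigma'^2=1,$ $E_{12}=\ha(\sigma+i\sigma'),$ and $\sigma'$ commutes with the even elements of $\cB[\sigma].$ For $P\in\cB[\sigma],$
\[
\str P=0,\qquad\str(P\sigma')=2i\tr_\sigma P.
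\]
Moreover $G^{-1}+K_0=\bbD^2+\tau^2+dx\,\sigma',$ which has inverse $\bbG-dx\,\sigma'\bbG^2.$ So the right side of \eqref{split} is, modulo commutators,
\[
2i\mu^k\,dx\wedge\tr_\sigma\bbG+\mu^{k-1}d\mu\wedge\tr_\sigma(\bar a\bbG)
-i\mu^{k-1}d\mu\wedge dx\wedge\tr_\sigma(\bar a\sigma\bbG^2).
\]
The coefficients of $du$ in $dx,$ $d\mu$ and $d\mu\wedge dx$ are $\tau,$ $-2u\tau^2$ and $-2\tau^2d\tau.$ Since $\bbG$ is independent of $u,$ the part of the coefficient of $du$ which is even in $u$ is
\[
2i\tau^{2k}(1-u^2)^{k-1}
\Big(\tau\tr_\sigma\bbG+d\tau\wedge\tr_\sigma(D\sigma\bbG^2)\Big).
\]
Finally $\int_{-1}^1(1-u^2)^{k-1}du=\sqrt\pi\,(k-1)!/\Gamma(k+\ha).$ With $k=j+1$ and the constants in \eqref{c}, this gives \eqref{kappa}.
\end{proof}

\begin{lemma}\label{decay}
The form $\xi^t$ is odd in $\tau$ and has coefficients in $\Psi^{k,-1}_{\ps}$ for some $k.$ Modulo $\Psi^{-\infty,-1}_{\ps}$ it is independent of $Q.$
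\end{lemma}

\begin{proof}
The map $(u,\tau)\mapsto(-u,-\tau)$ preserves the arguments of $c$ in \eqref{xi}, reverses the orientation of the $u$-interval and exchanges $\theta_\pm.$ So $\xi^t$ is odd.

Give weight $1$ to $D,$ $\nabla D,$ $\tau$ and $d\tau,$ weight $-2$ to $G,$ and weight $0$ to $\omega$ and the parameters. Because $\nabla^2D=[\omega,D]$ and $\nabla G=-G\nabla(D^2+\tau^2)G,$ the derivation $\nabla$ preserves the polynomials of a given weight in these elements. The forms $\theta_\pm=(D\mp i\tau)G(\nabla D\pm i\,d\tau)$ have weight $0,$ and hence so do $\nu(\theta_\pm).$ In the matrix $U$ of the first term of \eqref{xi}, the diagonal entries have weight $0,$ and the coefficients of $E_{12}$ and $E_{21}$ have weights $-1$ and $1.$ So $\xi$ has weight $0.$

Thus $\xi^t$ is a linear combination of terms $\tau^e\Pi,$ where $\Pi$ is a product of some factors $\omega,$ of $m$ factors $G,$ and of $2m-e\ge0$ factors $D$ or $\nabla D.$ The terms with $e$ even sum to zero, since $\xi^t$ is odd. A term with $e$ odd lies in $\Psi^{k,e-2m}_{\ps}$ for some $k,$ and $e-2m\le-1.$ A change of $Q$ changes $D$ and $\nabla D$ by smoothing operators and $G$ by an element of $\Psi^{-\infty,-4}_{\ps}.$ It therefore changes such a term by an element of $\Psi^{-\infty,-1}_{\ps}.$
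\end{proof}

\section{Comparison formula: Proof of Theorem~\ref{main}}\label{Proof}

Take the coefficient of $d\tau$ in Proposition~\ref{identity} and apply $\ha\Tr_{\sus}.$ The reflection in $\tau$ exchanges $\lambda_+$ and $\lambda_-,$ so $\lambda_-^n(\tau)=-\lambda_+^n(-\tau)$ and the left side gives $\eta(D+i\tau).$ On the right, $(\nabla\xi)^n=\pa_\tau\xi^t-\nabla\xi^n,$ the last derivative being taken along $X.$ Hence
\begin{equation}
\eta(D+i\tau)=\ha\Tr_{\sus}\kappa^n+\ha\fTr\,\xi^t-\ha\,d\Tr_{\sus}\xi^n.
\label{three}\end{equation}
Since $\dot\bbD=\ha D\sigma,$ Proposition~\ref{astrace} with $N=2$ gives
\[
\ha\Tr_{\sus}\kappa^n_{[2j]}
=\big(\eta^\circ_{\bbD}-\psi(j+\tfrac32)\epsilon_{\bbD}\big)_{[2j]}.
\]
By Lemma~\ref{decay}, the second term of \eqref{three} is computed by \eqref{odd}. Combining this with Lemma~\ref{iota}, \eqref{eps} and \eqref{vary}, we obtain $\iota^*\eta_{\cA}\sim\eta_{\bbA}+\beta,$ where
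\begin{multline}
\beta_{[2j]}=\res\int_0^\infty\xi^t_{[2j]}\frac{d\tau}\tau
-\ha\psi(j+\tfrac32)\,g_j\res_\sigma\big(D\sigma|\bbD|^{2j-1}\big)_{[2j]}\\
+g_j\int_0^1\res_\sigma\big(C|\bbD+rC|^{2j-1}\big)_{[2j]}\,dr.
\label{beta}\end{multline}

By Lemmas~\ref{mellin}, \ref{powers} and \ref{decay}, the operators whose residues appear here are independent of $Q$ modulo smoothing operators. So $\beta$ is the pull-back of a form on $Y,$ and this form is unchanged by smoothing perturbations of $A.$ The primitive $\alpha$ is assembled from $\Tr_{\sus}\xi^n$ and from the integrals over $r$ in Lemma~\ref{iota} and Proposition~\ref{heat}. All three are compatible with pull-back in $X,$ so $\alpha$ is a form on $\ASA.$ This proves \eqref{comparison}.

Applying $d$ and using \eqref{eta} and Proposition~\ref{heat} gives the pull-back of \eqref{formindex} by $\varpi.$ Since $\varpi$ has local sections, \eqref{formindex} follows.\qed

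\section{The Bismut-Cheeger eta form}\label{Dirac}

Let $\eth$ be the family of Dirac operators of a Clifford module $\bbE$ with a unitary Clifford connection, on odd-dimensional fibres. The rescaled Bismut superconnection has the form
\[
t^{\frac12}\eth\sigma+\nabla^{\mathrm u}+t^{-\frac12}C_2\sigma.
\]
Here $\nabla^{\mathrm u}$ is the unitary connection obtained by adding half the mean curvature to the Clifford connection. The $2$-form $C_2$ is a constant multiple of Clifford multiplication by the curvature of the fibration. Take $C_1=\nabla^{\mathrm u}-\nabla$ in \eqref{super}, and let $\chi(t)=0$ for $t<1.$ Then $h_t$ is integrable at $t=0,$ and
\begin{equation}
\eta_{\BC}=\int_0^\infty h_t\,dt,\qquad d\eta_{\BC}=\varpi^*\AS(\eth);
\label{BCfacts}\end{equation}
see \cite{BC}, \cite{MP} and \cite[\S14]{MR}.

\begin{proof}[Proof of Corollary~\ref{dirac}]
By dominated convergence, $H(z)\to\eta_{\BC}$ as $z\downarrow0.$ So $\epsilon_{\bbA}=0$ and $\eta_{\bbA}=\eta_{\BC},$ and then $\ch_{\res}(\bbA)=\AS(\eth)$ by \eqref{BCfacts}. The two identities in \eqref{conj} now follow from \eqref{comparison} and \eqref{formindex}.
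\end{proof}

The even part of $(\lambda_+^n)_{[0]}$ is $DG/2\pi.$ Proposition~\ref{astrace} with $j=0$ and $N=1$ therefore gives $\beta_{[0]}=0,$ in agreement with \cite{Me}. In degree two, $\eta_{\cA}$ is the B-field of the index gerbe of \cite[\S13]{MR}, while the Bismut-Cheeger form plays this role in Lott's construction \cite{Lo}. The correction in this degree has a short expression.

\begin{proposition}\label{two}
If $\nabla=\nabla^{\mathrm u},$ then the first identity of \eqref{conj} holds in degree two, for a suitable $\alpha,$ with
\[
\beta_{[2]}=-\res\Big(\ha D|D|^{-1}\omega
+\frac1{2\pi}\int_0^\infty DG(\nabla D)G(\nabla D)\,d\tau+C_2|D|\Big).
\]
\end{proposition}

\begin{proof}
Put $B=\nabla D$ and $R_\pm=(D\pm i\tau)^{-1}.$ By \eqref{CS} and \eqref{curv}, the even part of $(\lambda_+^n)_{[2]}$ is, modulo commutators, the left side of
\begin{multline}
\frac1{8\pi}\sum_\pm R_\pm^2BR_\pm B-\frac1{2\pi}DG\omega\\
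\equiv-\frac{\tau^2}\pi DG^2(\omega+BGB)
-\frac1{2\pi}\pa_\tau\Big(\tau DG(\omega+\ha BGB)\Big).
\label{deg2}\end{multline}
To verify \eqref{deg2}, note first that the terms containing $\omega$ agree. For the others, use $f(D)Bg(D)B\equiv-g(D)Bf(D)B.$ It is then enough to compare the antisymmetric parts of the corresponding functions $\sum f(x)g(y).$ On both sides this part is
\[
-\frac{(x-y)\big((xy-\tau^2)^2-\tau^2(x+y)^2\big)}
{8\pi(x^2+\tau^2)^2(y^2+\tau^2)^2}.
\]

Apply $\Tr_{\sus}$ to \eqref{deg2}. For $\bbD$ one has $\bbG_{[2]}=-G(\omega+BGB)G.$ By Proposition~\ref{astrace} with $j=N=1,$ the first term on the right gives the degree two part of $\eta^\circ_{\bbD}-\psi(\frac32)\epsilon_{\bbD}.$ By \eqref{odd}, the second gives the first two terms of $\beta_{[2]}.$ The term $-\res(C_2|D|)$ comes from \eqref{vary}, since $g_1=-1.$ Finally, $\epsilon_{\bbD+rC}$ is a closed form on $[0,1]\times Y$ which vanishes at $r=1.$ So $\epsilon_{\bbD}$ is exact and can be absorbed in $d\alpha.$
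\end{proof}

\section{Necessity of the basic term}\label{Example}

For a Dirac family there are two natural choices of $\nabla.$ One is induced by the Clifford connection, and the other is $\nabla^{\mathrm u}.$

\begin{theorem}\label{sharp}
For every odd $n$ and every $j\ge1$ there is a family of Dirac operators with fibres of dimension $n$ such that, for both choices of $\nabla,$
\[
(\gamma_\eth)_{[2j+1]}\ne\AS(\eth)_{[2j+1]}.
\]
Thus $\iota^*\eta_{\cA}-\eta_{\BC}$ is not closed in degree $2j,$ and \eqref{conj} cannot hold with $\beta_{[2j]}=0.$
\end{theorem}

\begin{proof}
Suppose first that $n=j=1.$ Let $Y=(\bbR/2\pi\bbZ)^3$ and $M=Y\times(\bbR/2\pi\bbZ)_x.$ Take the fibre metric $e^{2u}dx^2$ with $u=\sin y_3\sin x,$ and the horizontal space spanned by
\[
\pa_{y_1},\qquad\pa_{y_2}+\sin y_1\sin x\,\pa_x,\qquad\pa_{y_3}.
\]
Let $\bbE$ be the line bundle whose sections are the functions antiperiodic in $x,$ with connection $d+i\sin y_3\cos x\,dx.$ Then
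\[
\eth=e^{-u}(-i\pa_x+\sin y_3\cos x).
\]
The $\hat A$-form is $1.$ The curvature $i\cos y_3\cos x\,dy_3\wedge dx$ of $\bbE$ has square zero and fibre integral zero. So $\AS(\eth)=0.$

The connection $\nabla$ is the covariant derivative along the horizontal lift, plus $\delta$ times the fibrewise divergence of the lift. The two choices are $\delta=0$ and $\delta=\ha.$ With $L=\sin x\,\pa_x+\delta\cos x,$ one finds at $y=0$ that
\[
\eth=-i\pa_x,\qquad\nabla\eth=(iL+\cos x)\,dy_3,\qquad\omega=L\,dy_1\wedge dy_2.
\]
In particular $\eth$ is invertible near $y=0,$ so $\gamma_\eth$ can be computed there from $a=\eth+i\tau.$ At $y=0$ we have $(\theta^t)^2=0,$ and \eqref{curv} gives
\[
(\gamma_\eth)_{[3]}=-\frac1{4\pi i}\fTr\big(P(\eth+i\tau)^{-1}\big)\,
dy_1\wedge dy_2\wedge dy_3,
\]
where $P$ is the anticommutator of $L$ and $iL+\cos x.$

In the basis $e^{i\ell x},$ $\ell\in\ha+\bbZ,$ the diagonal entries of $P$ are the values $m(\ell)$ of a polynomial. Its constant term $m(0)$ is the mean of the zeroth order coefficient of $P,$ so
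\[
m(0)=\delta-\ha+i\delta(\delta-1).
\]
Summed symmetrically, $\sum_\ell(\ell+i\tau)^{-1}=-i\pi\tanh\pi\tau.$ Also $(m(\ell)-m(-i\tau))/(\ell+i\tau)$ is a polynomial in $\tau$ of degree at most one. Hence, for $w=P(\eth+i\tau)^{-1},$ we may take $f_w=-i\pi\,m(-i\tau)\tanh\pi\tau.$ This gives $\fTr\,w=-2\pi i\,m(0),$ and
\[
(\gamma_\eth)_{[3]}\big|_{y=0}=\ha\,m(0)\,dy_1\wedge dy_2\wedge dy_3.
\]
This is non-zero, because $m(0)=-\ha$ for $\delta=0$ and $m(0)=-\frac i4$ for $\delta=\ha.$

To increase $n,$ let $S$ be a product of $(n-1)/2$ two-spheres. Let $\eth_S$ be its Dirac operator twisted by a line bundle of degree one on each factor, with grading $\varepsilon.$ The kernel of $\eth_S$ is a line, on which $\varepsilon=1.$ The product family on $M\times S$ is $\eth'=\eth\otimes\varepsilon+1\otimes\eth_S,$ and $\AS(\eth')=0$ by multiplicativity. All the operators involved preserve the splitting given by $\ker\eth_S$ and its orthogonal complement. On the first summand we recover $\eth.$ On the second, the unitary involution $i\varepsilon\,\eth_S|\eth_S|^{-1}$ anticommutes with $\eth'$ and commutes with $\nabla.$ It therefore conjugates $\lambda^t(\tau)$ to $\lambda^t(-\tau).$ The contribution of this summand to $f_{\lambda^t}$ can thus be taken even, and it adds nothing to the formal trace. So $\gamma_{\eth'}=\gamma_\eth$ at $y=0.$

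To increase $j,$ replace $Y$ by $Y\times\bbC P^{j-1}$ and twist by the hyperplane bundle, with its standard curvature $F.$ This replaces $\omega$ by $\omega+F$ and multiplies both $\gamma_{\eth'}$ and $\AS(\eth')$ by $e^{-F}.$ Since $F^{j-1}\ne0,$ the first is then non-zero in the top degree $2j+1,$ while the second still vanishes.
\end{proof}

\section{Uniqueness of the eta form}\label{Unique}

We now allow an arbitrary fully elliptic family $A\in\Psi^{k,l}_{\ps}(M/Y;E).$ Then $\cA(\phi)$ is the bundle of its invertible perturbations by Schwartz families of smoothing operators. The fibration, the bundle $E,$ the connections and the orders $k,l$ are fixed.

\begin{definition}
A \emph{natural transgression of the index} is a rule of the following kind. For each smooth map $X\longrightarrow Y$ and each fully elliptic family $B$ of order $(k,l)$ on the pulled-back fibration, it gives a closed odd form $\gamma'(B)$ on $X.$ If $B$ is invertible, it also gives an even form $\eta'(B)$ with $d\eta'(B)=\gamma'(B).$ We require that
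\begin{itemize}
\item[(i)] both forms are compatible with pull-back in $X;$
\item[(ii)] $\gamma'(B)$ is unchanged by Schwartz smoothing perturbations of $B;$
\item[(iii)] $[\gamma'(B)]=\Ch(\ind(B))$ when $X$ is closed.
\end{itemize}
\end{definition}

Such a rule defines a form $\eta'_{\cA}$ on $\cA(\phi).$ The index theorem of \cite[\S\S6--8]{MR} says that \eqref{eta} is a natural transgression. The following converse uses the delooping construction from the proof of that theorem.

\begin{theorem}\label{unique}
For every natural transgression of the index and every fully elliptic family $A,$ there are forms $\beta'$ on $Y$ and $\alpha'$ on $\cA(\phi)$ such that
\[
\eta'_{\cA}=\eta_{\cA}+p_{\cA}^*\beta'+d\alpha'.
\]
\end{theorem}

\begin{proof}
Let $\cG=G^{-\infty}(\phi;E)$ be the bundle over $Y$ of invertible smoothing perturbations of the identity. Choose a smooth function $\vartheta(\tau)$ equal to $0$ for $\tau<0$ and to $1$ for $\tau>1.$ Then
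\[
B_g=\big(\Id+\vartheta(\tau)(g-\Id)\big)A_y,\qquad g\in\cG_y,
\]
is a fully elliptic family parametrized by $\cG.$ By (i), $\gamma'(B)-\gamma_B$ is a closed form on $\cG.$ By (iii) and \eqref{MRthm}, its pull-back to every closed manifold is exact. Rational homology is spanned by maps from closed oriented manifolds \cite{Th}, so the class of this form in singular cohomology is zero. The manifold $\cG$ is second countable and modelled on a nuclear Fr\'echet space, so the de Rham theorem holds for it \cite[16.10 and 34.7]{KM}. Hence
\[
\gamma'(B)-\gamma_B=d\beta_1\quad\text{on }\cG.
\]

Let $\widetilde\cA(\phi)$ be the extended bundle of \cite[\S7]{MR}. Its points are the products $\tilde ga,$ where $a\in\cA(\phi)$ and $\tilde g(\tau)$ is a path in the corresponding fibre of $\cG,$ with Schwartz derivative and $\tilde g(-\infty)=\Id.$ Put $R_\infty(\tilde ga)=\tilde g(+\infty)\in\cG.$ The operator $\tilde ga$ is an invertible Schwartz smoothing perturbation of $B_{\tilde g(+\infty)}.$ By (ii), the form
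\begin{equation}
\eta'-\eta-R_\infty^*\beta_1
\label{closedform}\end{equation}
is therefore closed on $\widetilde\cA(\phi).$

This bundle has a smooth global section \cite[\S8]{MR}, which identifies it with the bundle of paths $\tilde g.$ The contraction of \cite[Lemma~1]{MR} only reparametrizes $\tau,$ so it acts on the whole bundle of paths. It gives a fibrewise homotopy, in two smooth pieces, from the identity to the projection onto the section. By \eqref{stokes}, the closed form \eqref{closedform} is then the pull-back of a form $\beta_2$ on $Y$ plus an exact form. Now restrict to $\cA(\phi),$ where $R_\infty$ is $p_{\cA}$ followed by the identity section of $\cG.$ The result follows, with $\beta'$ the sum of $\beta_2$ and the restriction of $\beta_1$ to that section.
\end{proof}

\end{document}
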